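\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Linear tests for global controllability of nonlinear structured networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests for strong structural controllability concern linear dynamics, whereas the networks to which they are applied are usually nonlinear. We show that these tests certify global exact controllability of the nonlinear networks. The main result is a global version of the Kalman rank test. A system $\dot x=f(x,u)$ can be steered between any two states, in a time independent of these states, if its Jacobians lie in a compact set of controllable pairs and $f$ is tame, that is, definable in an o-minimal structure. This includes semialgebraic, piecewise affine and sigmoidal nonlinearities. Hence strong structural controllability, for any notion of structure, carries over to tame nonlinear systems whose Jacobians have that structure uniformly. For networks given by pattern matrices no tameness or growth condition is needed: the linear network is strongly structurally controllable if and only if all smooth nonlinear networks with the same patterns are globally controllable. A real analytic example shows that the main result is false without tameness, even for a convex set of pairs.
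\end{abstract}

\section{Introduction}
The subject of this paper is controllability of nonlinear networks of which only the structure is known. For linear dynamics there is a well developed theory. A family of linear systems is \emph{strongly structurally controllable} if each of its members is controllable. For families given by zero patterns, this property is characterized by rank tests and by coloring rules on graphs \cite{MY,MZC,JWTC}. Jia, Shali, van Waarde, Camlibel and Trentelman \cite{JSWCT} extended the theory to \emph{structured networks}, where pattern matrices describe both the node systems and their interconnection. For a class of single-input single-output nodes, they showed that every node can be replaced by one of order at most two before the test is applied.

Most of the networks that motivate this theory are nonlinear \cite{LB}. The usual justification for a linear test is that a controllable linearization gives local controllability near an equilibrium \cite{LM}. This does not tell us whether the network can be moved between distant states. Away from equilibria the linearization is time-varying, and the time-invariant conditions no longer guarantee its controllability \cite{RHS}. Structural results for nonlinear networks have addressed other properties, such as generic accessibility \cite{AAM} and steering to attractors \cite{ZYA}. Recently, Zelazo and Faulwasser \cite{ZF} showed that linear controllability of a consensus network does not imply flatness of its nonlinear versions.

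Behind this lies a question that is not specific to networks. Suppose that the Jacobian pair $(\partial f/\partial x,\partial f/\partial u)$ satisfies the Kalman rank condition at every point, uniformly. Is $\dot x=f(x,u)$ globally controllable? The corresponding statement for stability is Kalman's conjecture \cite{Kalman}, which is false \cite{BL}. For controllability, the closest results known to us require more. They concern perturbations of one controllable linear system \cite{Lukes}, Gramians bounded from below along all time-varying linear systems that can occur \cite{DK,BD}, triangular systems \cite{KP}, or conewise linear systems under an invertibility assumption on a transfer matrix \cite{CHS}. For state-dependent factorizations of $f$, pointwise controllability is known to differ from controllability \cite{HHR}.

We answer this question and apply the answer to networks. Our contributions are as follows.
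\begin{enumerate}
\item If $f$ is tame and its (generalized) Jacobians lie in a compact set of controllable pairs, then the system is globally controllable in a fixed time. This transfers strong structural controllability to nonlinear systems for arbitrary structures, including sign constraints, interval bounds and dependent entries. It also gives a Kalman test for nonsmooth systems at an equilibrium.
\item For the pattern matrices of \cite{JSWCT}, the linear test is necessary and sufficient for global controllability of all smooth nonlinear networks with these patterns. The nodes may have any number of inputs and outputs.
\item Without tameness the first result fails, already for four states, one input and a convex set of pairs. In particular, it cannot be proved by a Gramian estimate that uses only the set of Jacobians.
\end{enumerate}

The proof of the first result is an induction on the dimension. We pass to a homogeneous limit at infinity, follow a curve of exponential solutions from fast growth to fast decay, and show that the dynamics transversal to each of these solutions is a smaller system of the same kind. Several ingredients come from elsewhere: degree arguments and slow motion along a curve of equilibria \cite{Coron}, projection of a homogeneous system onto rays \cite{CK}, repeated directional differentiation \cite{Nesterov}, and dimension reduction by blow-up \cite{Federer}.

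Section~\ref{s:pre} collects preliminaries, and Section~\ref{s:net} states the problem and introduces a running example. Section~\ref{s:main} contains the main theorem, and Section~\ref{s:red} the reduction on which it rests. Pattern matrices are treated in Section~\ref{s:pat}, and counterexamples in Section~\ref{s:lim}. Section~\ref{s:con} concludes. The longer proofs are in the Appendix.

\section{Preliminaries}\label{s:pre}
We consider systems
\begin{equation}\label{e:sys}
\dot x=f(x,u),\qquad x\in\R^n,\ u\in\R^m,
\end{equation}
with $f$ locally Lipschitz and with bounded measurable inputs. We write $z=(x,u)$ and use Euclidean norms. The system is \emph{globally controllable} if for all $x_0,x_1$ there are $T>0$ and a solution on $[0,T]$ with $x(0)=x_0$ and $x(T)=x_1$. It is globally controllable \emph{in time $T$} if this $T$ works for all $x_0,x_1$. We identify a pair $(A,B)$ with the matrix $[A\ \ B]$. By the Hautus test, it is controllable if and only if $[A-\lambda I\ \ B]$ has full row rank for all $\lambda\in\mathbb C$.

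Clarke's \emph{generalized Jacobian} $\partial f(z)$ is the convex hull of all limits of $Df(z_k)$, where $z_k\to z$ and $f$ is differentiable at $z_k$ \cite{Clarke}. If $f$ is $C^1$, then $\partial f(z)=\{Df(z)\}$.

We fix an o-minimal structure on the real field and call a set or map \emph{tame} if it is definable in this structure \cite{DM}. One such structure contains all semialgebraic maps, $\exp$, $\log$ and $\arctan$. It therefore contains every map built from these by finitely many algebraic operations, compositions, maxima and minima, for instance $\tanh$, saturations and Hill functions. The sine function on $\R$ is not tame. We use only the following two facts from \cite{DM}.
\begin{enumerate}[(T1)]
\item Sets and maps defined from tame ones by first-order formulas are tame. This applies to compositions, derivatives and pointwise limits of tame families.
\item A tame subset of $\R$ is a finite union of points and intervals, and a bounded tame function on a half-line $(r_0,\infty)$ has a limit at $\infty$.
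\end{enumerate}

Finally, a \emph{pattern matrix} $\cM$ has entries in $\{0,\ast,?\}$. Its class $\cP(\cM)$ consists of the real matrices that are zero where $\cM$ has a $0$ and nonzero where $\cM$ has a $\ast$.

\section{Nonlinear Structured Networks}\label{s:net}
A \emph{nonlinear network} consists of node systems
\begin{equation}\label{e:node}
\dot x_k=F_k(x_k,v_k),\quad y_k=G_k(x_k),\quad k=1,\dots,N,
\end{equation}
and an interconnection law
\begin{equation}\label{e:law}
v=\Lambda(y,u).
\end{equation}
Here $x,y,v$ are the stacked states, outputs and inputs of the nodes, and $u$ is the external input. Stacking the node maps into $F$ and $G$, we obtain \eqref{e:sys} with $f(x,u)=F(x,\Lambda(G(x),u))$. If the maps are $C^1$, the Jacobian pair of $f$ is
\begin{equation}\label{e:lin}
(A+BWC,\ BH),
\end{equation}
where $[A\ \ B]=DF$, $C=DG$ and $[W\ \ H]=D\Lambda$.

We consider two ways of prescribing structure. In the first, any set $\cK$ of pairs of a given size is regarded as a structure. Examples are sign pattern classes \cite{Tsat}, classes defined by colored graphs \cite{JTBC}, Laplacian dynamics, and all pairs \eqref{e:lin} with factors in given sets. We call $\cK$ strongly structurally controllable if all its members are controllable.

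\begin{defn}\label{d:K}
The system \eqref{e:sys} is \emph{$\cK$-structured} if $f$ is tame and some compact subset of $\cK$ contains $\partial f(z)$ for all $z$.
\end{defn}

The second way is specific to pattern matrices and involves neither tameness nor bounds.

\begin{defn}\label{d:pat}
A smooth map $\Psi$ between Euclidean spaces \emph{has pattern $\cM$} if $\Psi_i$ does not depend on $z_j$ whenever $\cM_{ij}=0$, and $z_j\mapsto\Psi_i(z)$ is a diffeomorphism of $\R$, for all values of the other variables, whenever $\cM_{ij}=\ast$.
\end{defn}

The linear maps with pattern $\cM$ are exactly those in $\cP(\cM)$. Let pattern matrices $\cA_k,\cB_k,\cC_k,\cW,\cH$ be given, and let $\cA,\cB,\cC$ be the block diagonal patterns formed from $\cA_k,\cB_k,\cC_k$. The network \eqref{e:node}--\eqref{e:law} \emph{has pattern} $(\cA,\cB,\cC,\cW,\cH)$ if $F$, $G$ and $\Lambda$ have patterns $[\cA\ \ \cB]$, $\cC$ and $[\cW\ \ \cH]$. As in \cite{JSWCT}, $(\cA,\cB,\cC,\cW,\cH)$ is called strongly structurally controllable if all linear networks with this pattern are controllable.

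\begin{problem}\label{p:main}
Characterize the structures for which every nonlinear system with that structure is globally controllable.
\end{problem}

\begin{example}\label{ex:1}
Four agents are coupled diffusively along a path, and the second one is actuated:
\begin{equation}\label{e:ex}
\begin{aligned}
\dot x_1&=\phi_1(x_2-x_1),\\
\dot x_2&=\phi_2(x_3-x_2)-\phi_1(x_2-x_1)+u,\\
\dot x_3&=\phi_3(x_4-x_3)-\phi_2(x_3-x_2),\\
\dot x_4&=-\phi_3(x_4-x_3).
\end{aligned}
\end{equation}
The functions $\phi_i$ are unknown, except that they are tame and have all their difference quotients in $[\alpha,\beta]$, where $0<\alpha\leq\beta$. Let $L(w)$ be the Laplacian of the path with edge weights $w_1,w_2,w_3$, and $e_2$ the second unit vector. Then \eqref{e:ex} is $\cK$-structured for the compact convex set
\[
\cK=\{(-L(w),e_2)\mid w\in[\alpha,\beta]^3\}.
\]
\end{example}

\section{Algebraic Conditions for Global Controllability}\label{s:main}
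The main result of the paper is the following.

\begin{thm}\label{t:main}
Let $f$ be tame and locally Lipschitz, and suppose that a compact set $K$ of controllable pairs contains $\partial f(z)$ for all $z\in\R^{n+m}$. Then there exists $T_0>0$ such that \eqref{e:sys} is globally controllable in every time $T\geq T_0$.

The same holds, with the same $T_0$, for $\dot x=f(x,u)+\Delta(x,u)$, where $\Delta$ is any locally Lipschitz map with $|\Delta(z)|/|z|\to0$ as $|z|\to\infty$. The input that steers $x_0$ to $x_1$ can be chosen with
\[
\sup|u|\leq\gamma\,(1+|x_0|+|x_1|),
\]
where $\gamma$ does not depend on $x_0$ and $x_1$.
\end{thm}

The set $K$ need not be small or convex. This matters for networks, since the pairs \eqref{e:lin} do not form a convex set in general. The perturbation $\Delta$ need not be tame, so bounded terms such as sinusoidal couplings may be added. For structures in the sense of Definition~\ref{d:K}, the theorem solves Problem~\ref{p:main}.

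\begin{cor}\label{c:transfer}
Let $\cK$ be any set of pairs. All $\cK$-structured systems are globally controllable if and only if $\cK$ is strongly structurally controllable.
\end{cor}
\begin{IEEEproof}
Sufficiency is Theorem~\ref{t:main}. Necessity holds because every linear system in $\cK$ is $\cK$-structured.
\end{IEEEproof}

\begin{example}\label{ex:2}
We return to Example~\ref{ex:1}. The pair $(-L(w),e_2)$ is uncontrollable if and only if $L(w)$ has an eigenvector $p$ with $p_2=0$. Such a vector has $p_1\neq0$ and $p_3\neq0$, and it exists if and only if $w_1$ is an eigenvalue of
\[
M=\begin{bmatrix}w_2+w_3&-w_3\\-w_3&w_3\end{bmatrix}.
\]
For $w_2=w_3=1$ the eigenvalues of $M$ are $1/\tau$ and $\tau$, where $\tau=(3+\sqrt5)/2$. Since $M$ increases with $w_2$ and $w_3$ in the semidefinite order, its smaller eigenvalue is at most $\beta/\tau$ and its larger one is at least $\alpha\tau$. Thus $\cK$ is strongly structurally controllable if $\beta/\alpha<\tau$. Otherwise $w=(\alpha,\tau\alpha,\tau\alpha)$ gives an uncontrollable member. By Corollary~\ref{c:transfer}, the network \eqref{e:ex} is globally controllable for all permitted couplings if and only if $\beta/\alpha<(3+\sqrt5)/2$.
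\end{example}

Theorem~\ref{t:main} also gives a condition for piecewise affine systems that involves no invertibility assumption.

\begin{cor}
Let $f$ be continuous, and affine on each of finitely many closed polyhedra that have nonempty interior and cover $\R^{n+m}$. Suppose that, whenever some of these polyhedra have a common point, all convex combinations of their Jacobian pairs are controllable. Then \eqref{e:sys} is globally controllable.
\end{cor}
\begin{IEEEproof}
The map $f$ is semialgebraic, and these convex combinations form a compact set containing every $\partial f(z)$.
\end{IEEEproof}

The same method extends the classical linearization principle to nonsmooth systems.

\begin{thm}\label{t:local}
Let $f$ be tame and locally Lipschitz with $f(x_e,u_e)=0$, and let every pair in $\partial f(x_e,u_e)$ be controllable. Then there are $T,\gamma,\rho_0>0$ such that, for $0<\rho\leq\rho_0$, any two states within distance $\rho$ of $x_e$ are joined in time $T$ by a solution with $|x-x_e|+|u-u_e|\leq\gamma\rho$.
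\end{thm}

\section{Reduction to Systems of Lower Dimension}\label{s:red}
In this section we introduce a class of homogeneous systems that contains the limit of \eqref{e:sys} at infinity and is closed under a reduction of the dimension. We then prove that all its members are controllable in a way that survives perturbations.

A map $g:\R^d\to\R^n$ is called \emph{$c$-open} if for all $z\in\R^d$ and $b\in\R^n$ there is a $z'$ with
\[
g(z')=b,\qquad |z'-z|\leq c\,|b-g(z)|.
\]
For a map $h(x,u)$ and $\mu\in\R$ we write $h^\mu(x,u)=h(x,u)-\mu x$. We call $h$ \emph{homogeneous} if $h(sz)=sh(z)$ for all $s>0$.

\begin{defn}
A map $h:\R^n\times\R^m\to\R^n$ is \emph{admissible} if it is tame, Lipschitz and homogeneous, and
\begin{enumerate}[(A1)]
\item there is a compact set $K$ of controllable pairs such that $Dh(z)\in K$ for almost every $z$;
\item for each $a>0$ there is a $c>0$ such that $h^\mu$ is $c$-open for all $\mu\in[-a,a]$.
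\end{enumerate}
\end{defn}

\begin{lem}\label{l:down}
Under the assumptions of Theorem~\ref{t:main}, $f(rz)/r$ converges locally uniformly, as $r\to\infty$, to an admissible map $f_\infty$.
\end{lem}

Next we define the notion of controllability used in the induction. Let $Q_n=[-1,1]^n$. A continuous map $E:Q_n\to\R^n$ is \emph{essential} if it has no zero on the boundary of $Q_n$ and its Brouwer degree at $0$ is nonzero. For $n=0$ we regard the only such map as essential. A \emph{family of inputs} is a map $q\mapsto u_q$ from $Q_n$ to inputs on a fixed interval $[0,T]$ that is bounded in $L^\infty$ and continuous in $L^1$.

\begin{defn}
A Lipschitz map $h$ is \emph{robustly controllable} if there is a family of inputs whose \emph{endpoint map} $q\mapsto x_q(T)$ is essential, where $\dot x_q=h(x_q,u_q)$ and $x_q(0)=0$.
\end{defn}

We will use two standard facts. They follow from homotopy invariance of the degree and from Gronwall's inequality.
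\begin{itemize}
\item[(D)] Let $E$ be essential, with $|E|\geq\eta>0$ on the boundary. Then every continuous $\tilde E$ with $|\tilde E-E|<\eta$ on $Q_n$ is essential, and in particular has a zero.
\item[(G)] Let $h$ be Lipschitz, and let locally Lipschitz maps $h_r$ converge to $h$ locally uniformly as $r\to\infty$. Fix $T,\varepsilon>0$ and a bound on the inputs and initial states. Then there are $r_0,\delta>0$ such that, for $r\geq r_0$, solutions for $h_r$ and $h$ with the same input and $\delta$-close initial states exist and remain $\varepsilon$-close on $[0,T]$. Their endpoints depend continuously on the initial state and on the input in $L^1$.
\end{itemize}

We now describe the reduction. Let $h$ be admissible, and let $\mu\in\R$ and $\zeta=(\xi,\omega)\neq0$ satisfy
\begin{equation}\label{e:eig}
h(\xi,\omega)=\mu\xi .
\end{equation}
Then $(x,u)=e^{\mu t}\zeta$ is a solution of $\dot x=h(x,u)$. For $r>0$, the substitution
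\begin{equation}\label{e:sub}
x=e^{\mu t}(r\xi+w),\qquad u=e^{\mu t}(r\omega+v)
\end{equation}
turns $\dot x=h(x,u)$ into the autonomous system $\dot w=g_r(w,v)$, where
\begin{equation}\label{e:gr}
g_r(w,v)=h(r\xi+w,r\omega+v)-\mu(r\xi+w).
\end{equation}
Let $\pi$ be the orthogonal projection of $\R^n$ onto $\xi^\perp$, so that $\pi=I$ if $\xi=0$. Define the hyperplane
\[
Z=\begin{cases}\R^n\times\omega^\perp&\text{if }\xi=0,\\ \xi^\perp\times\R^m&\text{if }\xi\neq0.\end{cases}
\]

\begin{lem}\label{l:red}
As $r\to\infty$, $g_r$ converges locally uniformly to an admissible map $g$ with $g(z+s\zeta)=g(z)$ for all $z$ and all $s\in\R$. The restriction $\bar g$ of $\pi g$ to $Z$ is admissible.
\end{lem}

We call $\bar g$ the \emph{reduced map} at $(\mu,\zeta)$. It has one input less than $h$ if $\xi=0$, and one state less otherwise.

For $x\neq0$ let $[x]=\{sx\mid s>0\}$. We write $[x]\to[x']$ if $\dot x=h(x,u)$ can be steered from $x$ to a point of $[x']$ in some time $T\geq0$. Positive multiples of solutions are solutions, so this is a well defined, reflexive and transitive relation on rays.

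\begin{lem}\label{l:ray}
Let \eqref{e:eig} hold with $\xi\neq0$, and suppose that the reduced map is robustly controllable.
\begin{enumerate}[(a)]
\item There is a neighborhood $U$ of $\xi$ in $\R^n\setminus\{0\}$ such that $[x]\to[x']$ for all $x,x'\in U$.
\item If $\xi$ can be reached from $0$ and can be steered to $0$, then $h$ is robustly controllable.
\end{enumerate}
\end{lem}

Solutions of \eqref{e:eig} exist for every growth rate, and they can be chosen continuously.

\begin{lem}\label{l:curve}
Let $h$ be admissible with $m\geq1$, and let $a$ exceed a Lipschitz constant of $h$. Then there is a continuous curve of unit vectors $\zeta(\mu)=(\xi(\mu),\omega(\mu))$, $\mu\in[-a,a]$, with $h(\zeta(\mu))=\mu\xi(\mu)$.
\end{lem}

\begin{thm}\label{t:hom}
Every admissible map is robustly controllable.
\end{thm}
\begin{IEEEproof}
We use induction on $n+m$. The case $n=0$ is trivial, so let $n\geq1$. Then $m\geq1$ by (A1). By Lemma~\ref{l:red} and the induction hypothesis, all reduced maps of $h$ are robustly controllable.

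\textbf{Case 1: $h(0,\omega)=0$ for some $\omega\neq0$.} Take $\mu=0$ and $\zeta=(0,\omega)$. The reduced map is $g$ with inputs restricted to $\omega^\perp$, so some family $v_q$ has an essential endpoint map for $g$. By (G) and (D), its endpoint map for $g_r(x,v)=h(x,r\omega+v)$ is essential when $r$ is large. Hence the family $r\omega+v_q$ shows that $h$ is robustly controllable.

\textbf{Case 2: $h(0,\omega)\neq0$ for all $\omega\neq0$.} Let $\ell$ be a Lipschitz constant of $h$, put $a=\ell+1$, and take the curve of Lemma~\ref{l:curve}. In the present case $\xi(\mu)\neq0$ for all $\mu$. By Lemma~\ref{l:ray}(a), each $\mu$ has a neighborhood on which the rays $[\xi(\cdot)]$ can be reached from one another. Since $[-a,a]$ is connected, it follows that $[\xi(a)]\to[\xi(-a)]$.

Apply the input $e^{at}\omega(a)$, and let $x(t)$ be the solution with $x(0)=0$. As $e^{at}\xi(a)$ is a solution with the same input,
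\[
|x(t)-e^{at}\xi(a)|\leq e^{\ell t}|\xi(a)|,\qquad t\geq0.
\]
Thus $e^{-at}x(t)$ converges to $\xi(a)$. For large $t$, Lemma~\ref{l:ray}(a) gives $[x(t)]\to[\xi(a)]$. By homogeneity, $\xi(a)$ can be reached from $0$.

Next apply the input $e^{-at}\omega(-a)$ for $t\leq0$, and solve backwards from $x(0)=0$. In the same way,
\[
|x(-t)-e^{at}\xi(-a)|\leq e^{\ell t}|\xi(-a)|,\qquad t\geq0.
\]
Hence $[\xi(-a)]\to[x(-t)]$ for large $t$, and every point of the ray $[x(-t)]$ can be steered to $0$. Together with $[\xi(a)]\to[\xi(-a)]$, this shows that $\xi(a)$ can be steered to $0$. Lemma~\ref{l:ray}(b) completes the induction.
\end{IEEEproof}

Theorems~\ref{t:main} and~\ref{t:local} follow from Theorem~\ref{t:hom} by scaling, as shown in the Appendix.

\section{Conditions for Networks Given by Pattern Matrices}\label{s:pat}
For pattern matrices, Problem~\ref{p:main} has the same answer within the much larger class of Definition~\ref{d:pat}. The maps may oscillate and may grow arbitrarily fast.

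\begin{thm}\label{t:pat}
For arbitrary pattern matrices of compatible sizes, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $(\cA,\cB,\cC,\cW,\cH)$ is strongly structurally controllable.
\item Every nonlinear network with this pattern is globally controllable by means of smooth inputs.
\end{enumerate}
\end{thm}

The proof is independent of Section~\ref{s:red}. It removes one equation at a time, in the order given by the color change rule of \cite{JWTC}, and uses controllability in the behavioral sense \cite{Willems} as the induction hypothesis. Its two steps are analogous to backstepping and forwarding in the stabilization of interlaced systems \cite{SJK}.

\begin{remark}
By Theorem~\ref{t:pat}, the tests of \cite{JWTC,JSWCT} decide a global nonlinear property without any modification. In the setting of \cite{JSWCT}, this property can therefore be checked on pattern matrices with at most $2N$ rows. For instance, the network of seven mechanical systems found controllable there remains globally controllable if each spring force is replaced by a hardening force $p\mapsto k_1p+k_3p^3$ with $k_1,k_3>0$.
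\end{remark}

\section{Limits of the Linear Test}\label{s:lim}
In view of Theorem~\ref{t:pat}, one may ask whether tameness can be omitted from Theorem~\ref{t:main}, at least for convex $K$. It cannot. Consider
\begin{equation}\label{e:ce}
\begin{aligned}
\dot x_1&=u,\qquad \dot x_2=\psi(x_1),\qquad \dot x_3=x_2,\\
\dot x_4&=x_4+x_2+\kappa\sqrt{1+(u-x_1)^2+(x_2-x_3)^2},
\end{aligned}
\end{equation}
where $\kappa>0$ and
\[
\psi(s)=s\big(2+\sin\ln\sqrt{1+s^2}\,\big).
\]

\begin{thm}\label{t:ce}
The Jacobians of the real analytic system \eqref{e:ce} lie in a compact convex set of controllable pairs. If $\kappa$ is large enough, then no state with $x_4<0$ can be reached from the origin.
\end{thm}

If $\psi$ is replaced by any tame function with difference quotients in $[\frac12,4]$, the Jacobians remain in the same set, and the system becomes globally controllable by Theorem~\ref{t:main}. Hence no argument that uses only the set $K$ can prove Theorem~\ref{t:main}.

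\begin{remark}\label{r:time}
Compactness of $K$ cannot be omitted either, as $\dot x=x+\arctan u$ shows. Nor can the time be made arbitrarily small. The system
\[
\dot x_1=u,\qquad \dot x_2=x_2+u+\tfrac12\sqrt{1+u^2}
\]
satisfies the assumptions of Theorem~\ref{t:main} and has a strongly structurally controllable pattern. If $x(0)=0$ and $x_1(T)=0$, then $\int_0^Tu\,dt=0$, and so
\begin{align*}
e^{-T}x_2(T)&\geq\int_0^T\Big((e^{-t}-e^{-T})u+\tfrac12e^{-t}|u|\Big)dt\\
&\geq\big(\tfrac32e^{-T}-1\big)\int_0^T|u|\,dt.
\end{align*}
Thus $(0,-1)$ cannot be reached from $0$ in time $T\leq\ln\frac32$.
\end{remark}

\section{Conclusion and Discussion}\label{s:con}
We have shown that uniform controllability of the Jacobian pairs implies global controllability for tame systems, and that it does not for general analytic systems. As a consequence, strong structural controllability of any class of linear systems is equivalent to global controllability of the tame nonlinear systems with that structure. For networks given by pattern matrices, the equivalence holds for all smooth nonlinearities that respect the patterns.

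The results concern unconstrained inputs, and they do not cover networks in which the couplings needed for controllability saturate completely. The proof gives no explicit value for the time $T_0$, and it would be useful to estimate it. We also leave open whether tameness can be omitted for sign pattern classes, and whether the bound on the Jacobians can be removed if their distance to the uncontrollable pairs stays bounded from below.

\appendix[Proofs]
\subsection{Two auxiliary lemmas}
\begin{lem}\label{l:open}
(a) A locally uniform limit of continuous $c$-open maps is $c$-open.

(b) Let $K$ be a compact set of controllable pairs and $a>0$. There is a $c>0$ such that $f^\mu$ is $c$-open for all $|\mu|\leq a$ and all locally Lipschitz $f$ whose generalized Jacobians lie in $K$.
\end{lem}
\begin{IEEEproof}
(a) Fix $z$ and $b$. The points $z'$ provided by the approximating maps form a bounded sequence, and any limit point has the required properties.

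(b) By the Hautus test and compactness, there is a $\sigma>0$ with $|p^\top[A-\mu I\ \ B]|\geq\sigma$ for all unit vectors $p\in\R^n$, all $(A,B)\in K$ and all $|\mu|\leq a$. Given $z$ and $b$, the continuous coercive function
\[
z'\mapsto|f^\mu(z')-b|+\tfrac\sigma2|z'-z|
\]
attains its minimum at some $z'$. Suppose that $f^\mu(z')\neq b$, and let $p$ be the unit vector in the direction of $f^\mu(z')-b$. The optimality condition, sum rule and chain rule for generalized gradients \cite[Props.~2.3.2, 2.3.3 and Thm.~2.6.6]{Clarke} give an $M\in\partial f^\mu(z')$ with $|p^\top M|\leq\sigma/2$, a contradiction. Hence $f^\mu(z')=b$. Comparing with the value at $z$ yields $|z'-z|\leq(2/\sigma)|b-f^\mu(z)|$.
\end{IEEEproof}

\begin{lem}\label{l:lim}
Let $(r,z)\mapsto g_r(z)$ be tame on $[1,\infty)\times\R^d$. Suppose that $g_r(0)$ is bounded and that on each bounded set the maps $g_r$ have a common Lipschitz constant. Then $g_r$ converges locally uniformly to a tame map $g$ as $r\to\infty$. Moreover, for almost every $z$, $Dg_k(z)\to Dg(z)$ as $k\to\infty$ through the integers.
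\end{lem}
\begin{IEEEproof}
Pointwise convergence follows from (T2), and it is locally uniform by equicontinuity. The limit is tame by (T1). By Rademacher's theorem, for almost every $z$ all the maps $g_k$ are differentiable at $z$. For such $z$, the set of $r$ for which $g_r$ is differentiable at $z$ is tame and unbounded, so it contains a half-line. On this half-line $r\mapsto Dg_r(z)$ is tame and bounded, and therefore has a limit $M(z)$. By dominated convergence, $M$ is the distributional derivative of $g$. As $g$ is locally Lipschitz, $M=Dg$ almost everywhere.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{l:down}}
Since $K$ is bounded, $f$ is Lipschitz, and the maps $f_r(z)=f(rz)/r$ have the same Lipschitz constant. By Lemma~\ref{l:lim} they converge locally uniformly to a tame Lipschitz map $f_\infty$. It is homogeneous because $f_r(sz)=sf_{rs}(z)$. We have $\partial f_r(z)=\partial f(rz)\subseteq K$. Hence (A1) follows from Lemma~\ref{l:lim}, and (A2) from Lemma~\ref{l:open}. \hfill\IEEEQED

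\subsection{Proof of Lemma~\ref{l:red}}
The maps \eqref{e:gr} vanish at $0$ and have a common Lipschitz constant. By Lemma~\ref{l:lim} they converge to a tame Lipschitz map $g$. The identities
\[
g_r(sz)=s\,g_{r/s}(z)\ \ (s>0),\qquad g_r(z+s\zeta)=g_{r+s}(z)
\]
show that $g$ is homogeneous and invariant under translation along $\zeta$. If $K$ is the set in (A1) for $h$, then Lemma~\ref{l:lim} shows that almost everywhere $Dg$ belongs to
\[
K'=\{(A-\mu I,B)\mid(A,B)\in K\},
\]
a compact set of controllable pairs. Furthermore,
\[
g_r^\lambda(z)=h^{\mu+\lambda}(z+r\zeta)+\lambda r\xi
\]
is $c$-open whenever $h^{\mu+\lambda}$ is. By Lemma~\ref{l:open}(a), $g$ satisfies (A2). So $g$ is admissible.

In orthonormal coordinates on $\xi^\perp$, and on $\omega^\perp$ if $\xi=0$, the map $\bar g$ is tame, Lipschitz and homogeneous. The hyperplane $Z$ is complementary to $\zeta$. Let $P$ be the projection onto $Z$ along $\zeta$. Then $g\circ P=g$, and the state component of $P(w,v)$ is $\pi w$. Consequently,
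\begin{equation}\label{e:comm}
\bar g^\lambda\circ P=\pi\circ g^\lambda,\qquad\lambda\in\R.
\end{equation}

To verify (A2) for $\bar g$, let $g^\lambda$ be $c$-open, $z\in Z$ and $b\in\xi^\perp$. There is a $z'$ with
\[
g^\lambda(z')=g^\lambda(z)+b-\bar g^\lambda(z),\qquad|z'-z|\leq c\,|b-\bar g^\lambda(z)|.
\]
By \eqref{e:comm}, $\bar g^\lambda(Pz')=b$. Also $|Pz'-z|\leq\|P\|\,|z'-z|$. Thus $\bar g^\lambda$ is $c\|P\|$-open.

To verify (A1), note that the set of points at which $Dg$ exists and lies in $K'$ has full measure and is invariant under translation along $\zeta$. By Fubini's theorem it contains almost every point of $Z$. At its points we have $Dg\,\zeta=0$. Hence almost everywhere on $Z$, $D\bar g$ lies in the compact set
\[
\bar K=\{\pi M|_Z\mid M\in K',\ M\zeta=0\}.
\]
We apply the Hautus test to $\pi M|_Z\in\bar K$. Let $\lambda\in\mathbb C$, and let $p\in\mathbb C^n$ satisfy $p^\top\xi=0$ and
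\[
p^\top Mz=\lambda p^\top w\quad\text{for all }z=(w,v)\in Z.
\]
This equality also holds for $z=\zeta$, where both sides vanish. So it holds for all $z$. Since $M$ is a controllable pair, $p=0$. Therefore all pairs in $\bar K$ are controllable. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{l:ray}}
By scaling $\zeta$ we may assume that $|\xi|=1$. Let $\bar v_q$, $q\in Q_{n-1}$, be a family of inputs on $[0,T]$ whose endpoint map $\bar E$ for $\bar g$ is essential. Let $\bar w_q$ be the corresponding solutions starting at $0$, and put
\[
s_q(t)=\int_0^t\xi^\top g(\bar w_q(t'),\bar v_q(t'))\,dt'.
\]
Since $g$ is invariant along $\zeta$, for every $\sigma\in\R$ the functions
\begin{equation}\label{e:lift}
w=\bar w_q+(s_q+\sigma)\xi,\qquad v=\bar v_q+(s_q+\sigma)\omega
\end{equation}
satisfy $\dot w=g(w,v)$, with
\[
w(0)=\sigma\xi,\qquad w(T)=\bar E(q)+(s_q(T)+\sigma)\xi .
\]

(a) For $n=1$ we can take $U=[\xi]$. Let $n\geq2$, let $\eta>0$ be the minimum of $|\bar E|$ on the boundary of $Q_{n-1}$, and take $\sigma=0$. Let $\tilde w$ solve $\dot{\tilde w}=g_r(\tilde w,v)$, with $v$ from \eqref{e:lift} and $\tilde w(0)=b_0\in\xi^\perp$. By (G) there is a $\delta>0$ such that $|\tilde w(T)-w(T)|\leq\eta/4$ for all $q$, all $|b_0|\leq\delta$ and all large $r$. In particular $\tilde w(T)$ is bounded uniformly in $q$, $b_0$ and $r$. We can therefore fix $r$ so large that $r+\xi^\top\tilde w(T)>0$ and
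\[
\tilde E(q)=\frac{r\,\pi\tilde w(T)}{r+\xi^\top\tilde w(T)}
\]
satisfies $|\tilde E-\bar E|\leq\eta/2$, for all $|b_0|\leq\delta$. By (D), $\tilde E$ takes every value $b_1\in\xi^\perp$ with $|b_1|<\eta/2$.

By \eqref{e:sub}, $\tilde w$ gives a solution for $h$ from $r\xi+b_0$ to $e^{\mu T}(r\xi+\tilde w(T))$. The latter point lies on the ray $[r\xi+\tilde E(q)]$. Hence $[r\xi+b_0]\to[r\xi+b_1]$ for all sufficiently small $b_0,b_1\in\xi^\perp$. These rays cover a neighborhood of $\xi$.

(b) For $(q,\theta)\in Q_{n-1}\times[-1,1]=Q_n$, take $\sigma=\theta-s_q(T)$ in \eqref{e:lift}. Then $w(T)=\bar E(q)+\theta\xi$. This is an essential function of $(q,\theta)$, being the product of $\bar E$ with the identity on $[-1,1]$. Let $\tilde w$ now be the solution for $g_r$ with input $v$ and $\tilde w(0)=\sigma\xi$. By (G) and (D), we can fix $r>\max|\sigma|$ such that $(q,\theta)\mapsto\tilde w(T)$ is essential.

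Let $u^0$ steer $0$ to $\xi$, and let $u^1$ steer $\xi$ to $0$ in time $T_1$. Starting from $0$, we apply three inputs in succession, each with its own time origin:
\[
(r+\sigma)u^0,\qquad e^{\mu t}(r\omega+v),\qquad re^{\mu T}u^1 .
\]
Their concatenation is a family of inputs indexed by $Q_n$. After the first input the state is $(r+\sigma)\xi$. After the second it is $e^{\mu T}(r\xi+\tilde w(T))$. The third input does not depend on $(q,\theta)$. Let $\Phi_t$, $0\leq t\leq T_1$, be its flow, and consider the homotopy
\[
(q,\theta)\mapsto\Phi_t\big(e^{\mu T}(r\xi+\tilde w(T))\big)-\Phi_t\big(e^{\mu T}r\xi\big).
\]
Each $\Phi_t$ is injective, so the homotopy has no zero on the boundary of $Q_n$. For $t=0$ it is the essential map $e^{\mu T}\tilde w(T)$. For $t=T_1$ it is the endpoint map of our family, because $\Phi_{T_1}(e^{\mu T}r\xi)=0$. Hence this endpoint map is essential. \hfill\IEEEQED

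\subsection{Proof of Lemma~\ref{l:curve}}
Fix $\omega\neq0$. The map $\xi\mapsto h(\xi,\omega)/a$ is a contraction. Its fixed point gives a nonzero zero of $h^a$, which we normalize to a unit vector $z_0$.

Let $c$ be the constant in (A2). Take $\varepsilon=2a/k$, with the integer $k$ so large that $c\varepsilon<1$, and put $\mu_j=a-j\varepsilon$. Suppose that $j<k$ and that $z_j$ is a unit vector with $h^{\mu_j}(z_j)=0$. Then $|h^{\mu_{j+1}}(z_j)|\leq\varepsilon$, so $h^{\mu_{j+1}}$ has a zero $z'$ with $|z'-z_j|\leq c\varepsilon$. Thus $z'\neq0$, and $z_{j+1}=z'/|z'|$ is a zero of $h^{\mu_{j+1}}$ with $|z_{j+1}-z_j|\leq2c\varepsilon$.

The piecewise linear curves on $[-a,a]$ with value $z_j$ at $\mu_j$ are bounded and $2c$-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly as $k\to\infty$. By continuity, the limit satisfies $|\zeta(\mu)|=1$ and $h^\mu(\zeta(\mu))=0$. \hfill\IEEEQED

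\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:local}}
\begin{IEEEproof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:down} and Theorem~\ref{t:hom}, $f_\infty$ has an essential endpoint map $E$ for a family $u_q$ on some interval $[0,T_0]$. Since $f_\infty(0,0)=0$, starting with the zero input gives a family with the same endpoint map on $[0,T]$, for any $T\geq T_0$. The maps
\[
h_r(z)=\big(f(rz)+\Delta(rz)\big)/r
\]
converge locally uniformly to $f_\infty$. By (G) and (D), there are $r_0,\delta>0$ with the following property. If $r\geq r_0$ and $|b_0|,|b_1|\leq\delta$, and $\tilde E$ is the endpoint map for $h_r$ with initial state $b_0$, then $\tilde E-b_1$ has a zero.

Given $x_0$ and $x_1$, take $r=\max\{r_0,|x_0|/\delta,|x_1|/\delta\}$ and $b_i=x_i/r$. Some $u_q$ steers $b_0$ to $b_1$ for $h_r$. Then $ru_q$ steers $x_0$ to $x_1$ for $f+\Delta$. The bound on the input follows because the family is bounded.
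\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:local}]
Put $z_e=(x_e,u_e)$, $K=\partial f(z_e)$ and $h_r(z)=rf(z_e+z/r)$. The set $K$ is compact and convex. By Lemma~\ref{l:lim}, $h_r$ converges locally uniformly to a tame homogeneous map $h$, and
\[
Dh(z)=\lim_{k\to\infty}Df(z_e+z/k)\in K
\]
almost everywhere. Thus $h$ is Lipschitz and satisfies (A1). By convexity, the mollifications of $h$ have all their Jacobians in $K$. They converge to $h$ uniformly, so $h$ satisfies (A2) by Lemma~\ref{l:open}.

By Theorem~\ref{t:hom}, $h$ is robustly controllable. As in the previous proof, there are $T,r_0,\delta>0$ such that, for $r\geq r_0$, any two states of norm at most $\delta$ are joined in time $T$ by a solution for $h_r$. These solutions and their inputs are uniformly bounded. Taking $r=\delta/\rho$ and returning to the original coordinates proves the claim with $\rho_0=\delta/r_0$.
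\end{IEEEproof}

\subsection{Proof of Theorem~\ref{t:pat}}
Statement (ii) implies (i) because linear networks are included in (ii). Assume (i), and consider a nonlinear network with the given pattern. In this proof we put $z=(x,y,v,u)$ and
\[
\Psi(z)=\big(F(x,v),\ G(x)-y,\ \Lambda(y,u)-v\big).
\]
With $D=\{1,\dots,n\}$, the network equations read
\begin{equation}\label{e:dae}
\dot z_i=\Psi_i(z)\ \ (i\in D),\qquad0=\Psi_i(z)\ \ (i\notin D).
\end{equation}
The map $\Psi$ has the pattern
\[
\cM=\begin{bmatrix}\cA&0&\cB&0\\ \cC&\cI&0&0\\0&\cW&\cI&\cH\end{bmatrix},
\]
where $\cI$ denotes a diagonal pattern with $\ast$ on the diagonal. Let $S$ be the matrix of the same size with $S_{ii}=1$ for $i\in D$ and zeros elsewhere.

\textbf{Step 1: a rank condition.} We claim that $M-\lambda S$ has full row rank for all $M\in\cP(\cM)$ and $\lambda\in\R$. Scaling the rows outside $D$, we may assume that the two blocks with pattern $\cI$ equal $-I$. A left null vector, partitioned into rows $(p_1,p_2,p_3)$, then satisfies $p_3=p_1B$ and $p_2=p_3W$. It follows that
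\[
p_1\begin{bmatrix}A+BWC-\lambda I&BH\end{bmatrix}=0.
\]
By (i), $p_1=0$, and the claim follows.

\textbf{Step 2: two properties of the pattern.} Let $J$ be a nonempty set of rows. By Step 1, the sum of the rows of $M-\lambda S$ indexed by $J$ is never zero. The columns of $M$ can be chosen independently, so for each $\lambda$ there is a column in which this sum is nonzero for every $M\in\cP(\cM)$.

Call a column of $\cM$ \emph{single} if it has exactly one nonzero symbol in the rows $J$ and this symbol is $\ast$. Call it \emph{empty} if it is zero in these rows. The sum over $J$ of a column of $M$ can be made $0$ unless the column is single, and it can be made $1$ unless the column is empty. Taking $\lambda=0$ and $\lambda=1$, we obtain:
\begin{itemize}
\item[(P0)] some column is single;
\item[(P1)] some column $j\notin J\cap D$ is single, or some column $j\in J\cap D$ is empty.
\end{itemize}
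Property (P0) implies that $(\Psi_i)_{i\in J}$ maps onto $\R^J$. Indeed, let column $j$ be single, with its $\ast$ in row $i$. By induction on $|J|$ we can prescribe the values in the rows $J\setminus\{i\}$. We then adjust $z_j$ to prescribe $\Psi_i$, which does not affect those rows.

\textbf{Step 3: patching solutions.} Let $\Sigma_J$ consist of the equations \eqref{e:dae} with $i\in J$, in the full vector of unknowns $z$. We prove the following by induction on $|J|$. For any smooth solutions $z^0,z^1$ of $\Sigma_J$ defined near $t=0$, there are $T>0$ and a smooth solution on a neighborhood of $[0,T]$ that equals $z^0(t)$ near $0$ and $z^1(t-T)$ near $T$. For empty $J$ this is clear. Otherwise we use (P1).

Suppose first that column $j\notin J\cap D$ is single, with its $\ast$ in row $i$. Then $z_j$ does not occur in $\Sigma_{J\setminus\{i\}}$. By Definition~\ref{d:pat} and the implicit function theorem, equation $i$ determines $z_j$ uniquely and smoothly from the other variables and, if $i\in D$, from $\dot z_i$. Note that $i\neq j$ in the latter case. Patch $z^0$ and $z^1$ as solutions of $\Sigma_{J\setminus\{i\}}$, and redefine $z_j$ by equation $i$. By uniqueness, $z_j$ is unchanged near both ends.

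Suppose next that column $j\in J\cap D$ is empty, and put $J'=J\setminus\{j\}$. Then $z_j$ does not occur in $\Sigma_{J'}$ or in $\Psi_j$. By Step 2 there are points $z^+$ and $z^-$ with
\[
\Psi_j(z^\pm)=\pm1,\qquad\Psi_i(z^\pm)=0\quad(i\in J').
\]
They are constant solutions of $\Sigma_{J'}$. Within $\Sigma_{J'}$, patch $z^0$ to $z^+$, then $z^+$ to $z^-$, and then $z^-$ to $z^1$. Insert waiting times $t_+\geq0$ at $z^+$ and $t_-\geq0$ at $z^-$, and redefine
\[
z_j(t)=z_j^0(0)+\int_0^t\Psi_j(z(t'))\,dt'.
\]
The result is a smooth solution of $\Sigma_J$. The final value of $z_j$ equals $t_+-t_-$ plus a constant, so the waiting times can be chosen to make it $z_j^1(0)$. The solution then agrees with $z^0$ and $z^1$ near the respective ends. This completes the induction.

Finally, every state lies on a local smooth solution of the network with $u=0$. Patching two such solutions, with $J$ the set of all rows, proves (ii). \hfill\IEEEQED

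\subsection{Proof of Theorem~\ref{t:ce}}
\textbf{The Jacobians.} We have $|\psi'-2|\leq\sqrt2$. Hence every Jacobian pair of \eqref{e:ce} belongs to the compact convex family of linear systems
\begin{align*}
\dot x_1&=u,\qquad\dot x_2=kx_1,\qquad\dot x_3=x_2,\\
\dot x_4&=x_4+x_2+k_1(u-x_1)+k_2(x_2-x_3),
\end{align*}
with $k\in[\frac12,4]$ and $|k_1|,|k_2|\leq\kappa$. Let $(A,B)$ be one of them, and let $p^\top[A-\lambda I\ \ B]=0$. If $p_4\neq0$, the fourth column gives $\lambda=1$. But $[A-I\ \ B]$ maps the vector $(1,k,k,0,1)$ to $(0,0,0,k)$, so $p_4k=0$, a contradiction. Thus $p_4=0$. The columns of $u$, $x_1$ and $x_2$ then give $p_1=p_2=p_3=0$ in turn. So all these pairs are controllable.

\textbf{An estimate.} Let $R(t)\geq1$ denote the square root in \eqref{e:ce} along a solution with $x(0)=0$. We claim that there is a constant $C$, independent of $\kappa$ and of the solution, such that
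\begin{equation}\label{e:est}
|x_2(t)|\leq C\int_{\max\{0,t-1\}}^tR(s)\,ds.
\end{equation}
For $t\leq1$ this follows from $\dot x_1=x_1+(u-x_1)$, $|u-x_1|\leq R$ and $|\psi(x_1)|\leq3|x_1|$.

For $t\geq1$, shift the interval $[t-1,t]$ to $[0,1]$, and let $a_1,a_2,a_3$ be the values of $x_1,x_2,x_3$ at its left end. Put $P=\int_0^1R\,ds\geq1$. We write $O(P)$ for quantities bounded on $[0,1]$ by an absolute constant times $P$. Since $|\dot x_1-x_1|\leq R$ and $|\dot x_3-x_3|\leq R$,
\begin{equation}\label{e:exp}
x_1(s)=a_1e^s+O(P),\qquad x_3(s)=a_3e^s+O(P).
\end{equation}
The function $\psi$ is Lipschitz, and $|\psi(s)-s(2+\sin\ln|s|)|\leq1$ for $s\neq0$. Put $\theta=\ln|a_1|$, or $\theta=0$ if $a_1=0$. Then
\[
\ddot x_3(s)=\psi(x_1(s))=a_1e^s\big(2+\sin(s+\theta)\big)+O(P).
\]
Integrating twice gives
\[
x_3(s)=2a_1e^s-\tfrac12a_1e^s\cos(s+\theta)+b_0+b_1s+O(P),
\]
where $b_0$ is a constant and $b_1=a_2-2a_1+\frac12a_1(\cos\theta-\sin\theta)$. Comparison with \eqref{e:exp} yields
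\[
(2a_1-a_3)e^s-\tfrac12a_1e^s\cos(s+\theta)+b_0+b_1s=O(P).
\]
The left side is a linear combination of $e^s$, $e^s\cos s$, $e^s\sin s$, $1$ and $s$. These functions are linearly independent on $[0,1]$, so all five coefficients are $O(P)$. Hence $a_1=O(P)$ and $b_1=O(P)$, and therefore $a_2=O(P)$. It follows that $x_2(1)=a_2+\int_0^1\psi(x_1)\,ds=O(P)$, which proves \eqref{e:est}.

\textbf{The obstruction.} By \eqref{e:est} and Fubini's theorem,
\[
\int_0^Te^{-t}|x_2(t)|\,dt\leq C\int_0^Te^{-s}R(s)\,ds.
\]
If $\kappa\geq C$, then for every $T\geq0$ and every input,
\[
e^{-T}x_4(T)=\int_0^Te^{-t}\big(x_2(t)+\kappa R(t)\big)\,dt\geq0.
\]
This proves the theorem. \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{MY} H. Mayeda and T. Yamada, ``Strong structural controllability,'' \emph{SIAM J. Control Optim.}, vol.~17, pp.~123--138, 1979.
\bibitem{MZC} N. Monshizadeh, S. Zhang, and M. K. Camlibel, ``Zero forcing sets and controllability of dynamical systems defined on graphs,'' \emph{IEEE Trans. Autom. Control}, vol.~59, pp.~2562--2567, 2014.
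\bibitem{JWTC} J. Jia, H. J. van Waarde, H. L. Trentelman, and M. K. Camlibel, ``A unifying framework for strong structural controllability,'' \emph{IEEE Trans. Autom. Control}, vol.~66, pp.~391--398, 2021.
\bibitem{JSWCT} J. Jia, B. M. Shali, H. J. van Waarde, M. K. Camlibel, and H. L. Trentelman, ``Scalable controllability analysis of structured networks,'' arXiv preprint, Dec. 2020.
\bibitem{LB} Y.-Y. Liu and A.-L. Barab\'asi, ``Control principles of complex systems,'' \emph{Rev. Mod. Phys.}, vol.~88, 035006, 2016.
\bibitem{LM} E. B. Lee and L. Markus, \emph{Foundations of Optimal Control Theory}. Wiley, 1967.
\bibitem{RHS} G. Reissig, C. Hartung, and F. Svaricek, ``Strong structural controllability and observability of linear time-varying systems,'' \emph{IEEE Trans. Autom. Control}, vol.~59, pp.~3087--3092, 2014.
\bibitem{AAM} M. T. Angulo, A. Aparicio, and C. H. Moog, ``Structural accessibility and structural observability of nonlinear networked systems,'' \emph{IEEE Trans. Netw. Sci. Eng.}, vol.~7, pp.~1656--1666, 2020.
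\bibitem{ZYA} J. G. T. Za\~nudo, G. Yang, and R. Albert, ``Structure-based control of complex networks with nonlinear dynamics,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~114, pp.~7234--7239, 2017.
\bibitem{ZF} D. Zelazo and T. Faulwasser, ``Differential flatness of nonlinear consensus networks: A graph-theoretic perspective,'' arXiv:2611.12562, 2026.
\bibitem{Kalman} R. E. Kalman, ``Physical and mathematical mechanisms of instability in nonlinear automatic control systems,'' \emph{Trans. ASME}, vol.~79, pp.~553--566, 1957.
\bibitem{BL} J. Bernat and J. Llibre, ``Counterexample to Kalman and Markus--Yamabe conjectures in dimension larger than 3,'' \emph{Dyn. Contin. Discrete Impuls. Syst.}, vol.~2, pp.~337--379, 1996.
\bibitem{Lukes} D. L. Lukes, ``Global controllability of nonlinear systems,'' \emph{SIAM J. Control}, vol.~10, pp.~112--126, 1972.
\bibitem{DK} E. J. Davison and E. G. Kunze, ``Some sufficient conditions for the global and local controllability of nonlinear time-varying systems,'' \emph{SIAM J. Control}, vol.~8, pp.~489--497, 1970.
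\bibitem{BD} K. Balachandran and J. P. Dauer, ``Controllability of nonlinear systems via fixed-point theorems,'' \emph{J. Optim. Theory Appl.}, vol.~53, pp.~345--352, 1987.
\bibitem{KP} V. I. Korobov and S. S. Pavlichkov, ``Global properties of the triangular systems in the singular case,'' \emph{J. Math. Anal. Appl.}, vol.~342, pp.~1426--1439, 2008.
\bibitem{CHS} M. K. Camlibel, W. P. M. H. Heemels, and J. M. Schumacher, ``Algebraic necessary and sufficient conditions for the controllability of conewise linear systems,'' \emph{IEEE Trans. Autom. Control}, vol.~53, pp.~762--774, 2008.
\bibitem{HHR} K. D. Hammett, C. D. Hall, and D. B. Ridgely, ``Controllability issues in nonlinear state-dependent Riccati equation control,'' \emph{J. Guid. Control Dyn.}, vol.~21, pp.~767--773, 1998.
\bibitem{Coron} J.-M. Coron, \emph{Control and Nonlinearity}. American Mathematical Society, 2007.
\bibitem{CK} F. Colonius and W. Kliemann, \emph{The Dynamics of Control}. Birkh\"auser, 2000.
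\bibitem{Nesterov} Yu. Nesterov, ``Lexicographic differentiation of nonsmooth functions,'' \emph{Math. Program.}, vol.~104, pp.~669--700, 2005.
\bibitem{Federer} H. Federer, ``The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension,'' \emph{Bull. Amer. Math. Soc.}, vol.~76, pp.~767--771, 1970.
\bibitem{Clarke} F. H. Clarke, \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{DM} L. van den Dries and C. Miller, ``Geometric categories and o-minimal structures,'' \emph{Duke Math. J.}, vol.~84, pp.~497--540, 1996.
\bibitem{Tsat} M. J. Tsatsomeros, ``Sign controllability: Sign patterns that require complete controllability,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~19, pp.~355--364, 1998.
\bibitem{JTBC} J. Jia, H. L. Trentelman, W. Baar, and M. K. Camlibel, ``Strong structural controllability of systems on colored graphs,'' \emph{IEEE Trans. Autom. Control}, vol.~65, pp.~3977--3990, 2020.
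\bibitem{Willems} J. C. Willems, ``Paradigms and puzzles in the theory of dynamical systems,'' \emph{IEEE Trans. Autom. Control}, vol.~36, pp.~259--294, 1991.
\bibitem{SJK} R. Sepulchre, M. Jankovi\'c, and P. V. Kokotovi\'c, \emph{Constructive Nonlinear Control}. Springer, 1997.
\end{thebibliography}
\end{document}
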